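# Ptychography via PhaseLift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of an object $x\in\mathbb C^n$ from diffraction patterns produced by shifting a single random mask. For a Gaussian mask and any prescribed set of $C\log n$ shifts, we show that PhaseLift recovers a fixed object with high probability. The noise amplification is bounded by a universal constant. The number of shifts is optimal for PhaseLift and matches the best bound for independent masks. We also prove exact recovery for a small probe that is scanned across a large object, under a condition on the local energy of the object. The proofs combine decoupling and a dual certificate with a new uncertainty principle for partial Gabor frames.

**AMS Subject Classification:** 94A12, 42C15, 60B20, 90C22

**Keywords:** Phase retrieval, ptychography, PhaseLift, structured random matrices, decoupling

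## 1 Introduction

The goal of ptychography is to image an object by moving one mask, or probe, across it and recording the intensity of the diffracted wave at each position. The method is widely used in X-ray, optical and electron microscopy [8]. Mathematically, one has to recover a vector from the modulus of its short-time Fourier transform. A natural tool is the semidefinite relaxation PhaseLift [6].

PhaseLift is well understood when every diffraction pattern uses a fresh, independent mask. Candès, Li and Soltanolkotabi [5] proved recovery of a fixed object from $O(\log^4n)$ masks. Gross, Krahmer and Kueng [10] lowered this to $O(\log^2n)$, and Huang and Li [11] recently reached the optimal order $O(\log n)$. For stability in this model see [3].

These results do not apply to ptychography, where all masks are translates of one another. The guarantees available for translates use all shifts [2, 13], add specially designed measurements [17], or assume that some entries of a nonvanishing object are known [14]. To our knowledge it was open whether PhaseLift succeeds with a polylogarithmic number of shifts of one mask. We prove that $C\log n$ shifts suffice, wherever they are placed, and we extend the result to localized probes.

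The difficulty is that all measurements are generated by the same $n$ random variables. The golfing scheme used in [5, 10] needs independent batches of measurements, and here there are none. Hügel, Rauhut and Strohmer [12] met a similar obstacle in radar imaging. They wrote a Gram matrix as a sum of terms $D_jXD_j^*$ with random diagonal factors, decoupled it, and applied matrix concentration to one copy of the randomness while freezing the other. They then built a dual certificate from all measurements at once. The adjoint of the ptychographic measurement map has the same form, and we follow their strategy.

Repeated use of matrix concentration would cost extra logarithms. We avoid them by proving that the short-time Fourier transform of no vector can concentrate on a small constant fraction of the measurements. This lets us truncate at a constant level both before and after decoupling.

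Section 2 contains the model and the main results. Section 3 gives a deterministic recovery criterion, and Section 4 proves the uncertainty principle. Sections 5 and 6 treat wide masks and localized probes, respectively. Section 7 discusses optimality.

## 2 Problem formulation and main results

### 2.1 Imaging setup

Let $G$ be an abelian group of order $n\ge3$ with character group $\widehat G$. For images, $G=\mathbb Z_N^2$. Fix a set $K\subset G$ of $L$ scan positions and an envelope $w\in[0,1]^G$. A *Gaussian mask* is a vector $g_t=w_t\gamma_t$, where the $\gamma_t$ are independent standard complex Gaussians, $\mathbb E|\gamma_t|^2=1$.

Equip $\Omega=K\times\widehat G$ with the uniform probability measure $\mu$, and write $\mu(f)$ for the mean of $f$. All $L^p$-norms refer to $\mu$. Define
$$V_gz(k,\chi)=\sum_{s\in G}z_s\,g_{s-k}\,\chi(s),\qquad (k,\chi)\in\Omega .$$
The data are $y=|V_gx|^2+e$, where $e$ is noise. By Parseval's identity,
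$$\|V_gz\|_{L^2}^2=\frac1L\sum_{k\in K}\sum_s|z_s|^2|g_{s-k}|^2,\qquad\text{so}\qquad \|V_g\|\le\min\{\|g\|_\infty,\;L^{-1/2}\|g\|_2\}.\tag{2.1}$$
We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. The letters $C,c$ denote positive universal constants, and throughout
$$\theta=\frac{\log n}{L}.$$

### 2.2 PhaseLift

Let $\mathcal A=\mathcal A_g$ be the linear map on matrices given by $\mathcal A(uv^*)=V_gu\,\overline{V_gv}$. Then $y=\mathcal A(xx^*)+e$, and
$$\|\mathcal AH\|_{L^1}\le\|V_g\|^2\|H\|_*.\tag{2.2}$$
As in [4], we use PhaseLift in the form
$$\min_{X\succeq0}\ \|\mathcal AX-y\|_{L^1}.\tag{2.3}$$
Without noise this is a feasibility problem, see also [7].

### 2.3 Main results

**Theorem 2.1.** *Let $x\in\mathbb C^G\setminus\{0\}$ and $K\subset G$ be fixed, and let $g$ be a Gaussian mask with $w\equiv1$. If $\varepsilon\in(0,1)$ and*
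$$L\ge C\log(n/\varepsilon),$$
*then with probability at least $1-\varepsilon$,*
$$\|X-xx^*\|_*\le C\,\|\mathcal A(X-xx^*)\|_{L^1}\qquad\text{for all }X\succeq0.\tag{2.4}$$
*In particular, for every $e$, each solution $\widehat X$ of (2.3) satisfies $\|\widehat X-xx^*\|_*\le2C\|e\|_{L^1}$.*

**Remark 2.2.**

(a) The set $K$ is arbitrary. It may consist of consecutive one-pixel shifts.

(b) The order $\log n$ is necessary for every $K$ (Proposition 7.1). Inequality (2.4) is optimal up to the constant, by (2.2).

(c) The theorem cannot hold for all $x$ simultaneously, even with $L=n/2$ (Proposition 7.2).

(d) Independent Gaussian masks are a special case. Take the group $G\times\mathbb Z_L$, the scan set $\{0\}\times\mathbb Z_L$, and $x$ supported on $G\times\{0\}$.

(e) Our constants are large. The Gaussian law is used in Section 5, and we make no claim for other mask distributions.

For localized probes let $G=\mathbb Z_N^D$ with $D\in\{1,2\}$, and let $b$ divide $N$ with $N\ge5b$. Partition $G$ into the cells $Q_i=bi+\{0,\dots,b-1\}^D$.

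**Theorem 2.3.** *Let $g$ be a Gaussian mask whose envelope is the indicator of $\{0,\dots,3b-1\}^D$. Let $x\ne0$ satisfy $\|x_Q\|_2\le\kappa\|x_{Q'}\|_2$ for all adjacent cells $Q,Q'$. Suppose that every cell contains at least $C_\kappa\log(n/\varepsilon)$ points of $K$, where $C_\kappa$ depends only on $\kappa$. Then with probability at least $1-\varepsilon$, the only $X\succeq0$ with $\mathcal AX=|V_gx|^2$ is $xx^*$.*

Each pattern is now a trigonometric polynomial with at most $(6b)^D$ coefficients. Thus $O_\kappa(n\log(n/\varepsilon))$ numbers suffice for every probe size. Raster scans are allowed, and individual pixels of $x$ may vanish.

## 3 Stable recovery via PhaseLift

Let $\|x\|_2=1$ and set
$$W_k=\operatorname{diag}(w_{s-k})_{s\in G},\qquad x^k=W_kx,\qquad Y_k=W_k\big(\|x^k\|_2^2\,\mathrm{Id}-x^k(x^k)^*\big)W_k .$$
Let $\mathcal T_x=\{xz^*+zx^*:z\in\mathbb C^G\}$.

**Definition 3.1.** The map $\mathcal A_g$ is *$(\delta,B)$-adapted to $x$* if $\|V_g\|\le3$ and
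$$\Big|\frac1L\sum_{k}\operatorname{tr}(Y_kH)\Big|\le B\|\mathcal AH\|_{L^1}+\delta\|H\|_*\quad\text{for all Hermitian }H,\tag{3.1}$$
$$\Big(\frac1L\sum_k\|W_kZW_k\|_F^2\Big)^{1/2}\le B\|\mathcal AZ\|_{L^1}+\delta\|Z\|_*\quad\text{for all }Z\in\mathcal T_x.\tag{3.2}$$

Condition (3.1) will come from a dual certificate, and (3.2) expresses injectivity on $\mathcal T_x$. The next argument is a variant of the one in [4].

**Theorem 3.2.** *Let $w\equiv1$. Suppose that $\mathcal A$ is both $(1/4,B_1)$-adapted and $(\delta_2,B_2)$-adapted to $x$, where $\delta_2\le(2+54B_1)^{-1}$. Then (2.4) holds with a constant depending only on $B_1$ and $B_2$.*

*Proof.* Put $H=X-xx^*$ and $\Pi=\mathrm{Id}-xx^*$, so that $Y_k=\Pi$. Then $H=Z+\Pi X\Pi$ with $Z\in\mathcal T_x$, and $p:=\|\Pi X\Pi\|_*=\operatorname{tr}(\Pi H)$. Since $\|Z\|_*\le\sqrt2\|Z\|_F$, (3.2) and (2.2) give
$$\|Z\|_*\le3B_1\|\mathcal AZ\|_{L^1}\le3B_1(\|\mathcal AH\|_{L^1}+9p).$$
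Hence $\|H\|_*\le3B_1\|\mathcal AH\|_{L^1}+(1+27B_1)p$. Insert $p\le B_2\|\mathcal AH\|_{L^1}+\delta_2\|H\|_*$ from (3.1) and rearrange. ∎

## 4 Norms of submatrices

Give $\mathbb C^K$ the norm $\|\beta\|^2=L^{-1}\sum_k|\beta(k)|^2$. The maps
$$R_t:\mathbb C^K\to L^2(\Omega),\qquad R_t\beta(k,\chi)=\beta(k)\chi(t+k),\qquad t\in G,$$
are isometries. Their ranges are mutually orthogonal and span $L^2(\Omega)$. Moreover $V_gz=\sum_tg_tR_t(z_{t+\cdot})$. For $\eta\in(0,1]$ define
$$\Gamma_g(\eta)=\max_{\mu(\Lambda)\le\eta}\|1_\Lambda V_g\|.$$

**Theorem 4.1.** *Let $g$ have independent centered entries with $|g_t|\le1$.*

*(a) We have $\mathbb E\,\Gamma_g(\eta)\le C(\theta^{1/18}+\eta^{1/40})$.*

*(b) Let $T:L^2(\Omega)\to\mathbb C^G$ be a fixed linear map with $\|T\|\le1$, and put $\rho=\max_t\|TR_t\|$. Then $\mathbb E\|TV_g\|\le C(\theta^{1/18}+\rho^{1/10})$.*

The restricted isometry property of Gabor matrices [15] makes $\Gamma_g(\eta)$ small when $\eta$ is below an inverse power of $\log n$. We need constant $\eta$, and we first prove an approximation lemma.

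### 4.1 Auxiliary results

The maximizing vector $z$ depends on $g$. We replace it by a noisy version that carries little information about $g$, and then expose the mask entry by entry. Noisy copies are used in a related way in the entropy bounds of [16, 1]. The control of adaptive bias by relative entropy is familiar from [18].

**Lemma 4.2.** *Let $g$ be as in Theorem 4.1, let $M\ge2$, and assume $L\ge M^9\log n$. Let $z\in\mathbb C^G$ and $f\in L^2(\Omega)$ be measurable functions of $g$ with $\|z\|_2=1$ and $\|f\|_{L^2}\le1$. On an enlarged probability space there is a finite sum $v=\sum_id_iR_{t_i}\beta_i$, with deterministic $t_i$, martingale differences $|d_i|\le2$ and predictable $\beta_i\in\mathbb C^K$, such that*
$$|\mathbb E\langle V_gz-v,f\rangle|\le CM^{-1/2},\qquad \mathbb E\max_k\Big(\sum_i|\beta_i(k)|^2\Big)^2\le CM^{18}.\tag{4.1}$$

*Proof.* The weights $\pi(t,k)=|z_{t+k}|^2/L$ form a probability measure on $G\times K$. Its marginal $\omega_t=\sum_k\pi(t,k)$ is at most $1/L$. Let $a(t)$ be the least integer $j$ with $\omega_t\ge2^{-j}$, and let $a(t)=\infty$ if $\omega_t=0$. Then $a(t)\ge j_0:=\lceil\log_2L\rceil$.

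Choose integers $d$ and $j_1$ with $M^2\le2^d<2M^2$ and $n2^{d-j_1}\le1/M$. The levels $j$ below run from $j_0$ to $j_1$.

*Step 1: messages.* Given $g$, make the following choices with independent randomness.

- Form $A_j$ by selecting each $t$ with $a(t)\le j$ with probability $M/L$. Put $U_j=\bigcup_{i\le j}(A_i+K)$.
- Form $B_j$ by selecting each $s\in U_j$ with probability $\min\{1,M2^j|z_s|^2/L\}$.
- For $s\in U_j$, round the real and imaginary parts of $z_s$ at random, without bias, to neighboring multiples of $\Delta_j=M^42^{-j/2}$. Call the result $\tilde z_j(s)$, and put $\tilde z_j=0$ outside $U_j$.

The *message* of level $j$ is $(A_j,B_j,\tilde z_j)$. Set
$$\Phi:=\sum_j2^{-j}|U_j|\le2\sum_j2^{-j}L|A_j|.$$
Given $g$, the right side is a sum of independent variables in $[0,2]$. Its mean is at most $4M$, because $\sum_{j\ge a(t)}2^{-j}\le2\omega_t$. Therefore
$$\mathbb E\Phi^2\le20M^2,\qquad \mathbb E\sum_j2^{-j}|A_j|\le2M/L.\tag{4.2}$$

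*Step 2: the martingale.* Put $\ell(t)=d+\min\{j:t\in B_j-K\}$, with $\ell(t)=\infty$ if this is undefined or exceeds $j_1$. At level $j$ we first reveal the message. We then run through $t\in G$ in a fixed order and reveal $g_t$ if $\ell(t)=j$. Let $m_t$ be the conditional mean of $g_t$ just before it is revealed.

For revealed $t$ define
$$\beta_t(k)=\tilde z_{\ell(t)}(t+k),\qquad \zeta_t(k)=z_{t+k}\,1\{t+k\in U_{\ell(t)}\}.$$
For all other $t$, let $m_t,\beta_t,\zeta_t$ be zero. Then $v=\sum_t(g_t-m_t)R_t\beta_t$, indexed by the steps $(j,t)$, has the required form. For every $k$,
$$\sum_t|\beta_t(k)|^2\le2+4\sum_j\Delta_j^2|U_j|=2+4M^8\Phi .$$
Together with (4.2), this proves the second bound in (4.1).

*Step 3: most pairs are revealed at the right level.* Call $(t,k)$ *good* if
$$a(t)\le j_1-d,\qquad t+k\in U_{a(t)},\qquad a(t)\le\ell(t)\le a(t)+d,$$
and *bad* otherwise. We claim that
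$$\mathbb E\,\pi(\text{bad})\le5/M.\tag{4.3}$$
We condition on $g$ and remove the bad pairs in four stages.

First, the pairs with $a(t)>j_1-d$ have weight at most $n2^{d-j_1}\le1/M$.

Second, fix $s$ and order the points of $s-K$ by increasing value of $a$. For the $r$-th point $t$, if it remains, $\mathbb P(s\notin U_{a(t)})\le(1-M/L)^r$. These bounds sum to at most $L/M$. So the remaining pairs with $t+k\notin U_{a(t)}$ have expected weight at most $1/M$.

Third, condition also on the sets $A_j$. Let $q_t\omega_t$ be the weight of the pairs $(t,k)$ that remain at $t$. The probability that $t\notin B_{a(t)}-K$ is at most $e^{-Mq_t}$. So the remaining pairs with $\ell(t)>a(t)+d$ have expected weight at most $\sum_t\omega_tq_te^{-Mq_t}\le1/M$.

Finally, a union bound gives
$$\mathbb P(\ell(t)<a(t))\le\sum_{j<a(t)-d}M2^j\omega_t\le2M2^{-d}\le2/M .$$
This proves (4.3).

*Step 4: the drift is small.* We show that $\mathcal I=\sum_t2^{-\ell(t)}|m_t|^2$ satisfies
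$$\mathbb E\,\mathcal I\le CM^{-3}.\tag{4.4}$$
A message consists of $A_j$ and three integers for each $s\in U_j$, namely $1_{B_j}(s)$ and the real and imaginary parts of $\tilde z_j(s)/\Delta_j$. We define a reference law for a message, given the earlier ones. Under this law, each element of $G$ lies in $A_j$ independently with probability $1/n$. The integers are then independent, and take the value $i$ with probability $\frac{1-\alpha}{1+\alpha}\alpha^{|i|}$, where $\alpha=M^{-4}$.

Let $p_j$ be the reference probability of the actual message. Given $g$ and $U_j$, the absolute values of the three actual integers at $s$ have expected sum at most $3M^{-4}2^{j/2}|z_s|$. Here we used $\min\{1,u\}\le\sqrt u$ and $L\ge M^9$. Since the $U_j$ increase, summing a geometric series and applying the Cauchy–Schwarz inequality gives
$$\sum_j2^{-j/2}\sum_{s\in U_j}|z_s|\le4\sqrt\Phi.$$
With (4.2) it follows that
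$$\sum_j2^{-j}\,\mathbb E\log\frac1{p_j}\le\mathbb E\Big[\sum_j2^{-j}(|A_j|\log n+2)+9\alpha\Phi+12M^{-4}\sqrt\Phi\,\log\frac1\alpha\Big]\le CM^{-3}.\tag{4.5}$$

Let $\mathsf P$ be the law of everything revealed through level $j$. Let $\mathsf Q$ be the corresponding law when messages follow the reference law and each revealed entry is drawn afresh from its marginal distribution. Fix a sequence of messages. It determines the set $S$ of revealed indices. The probability that these messages occur and that $g_S\in E$ is at most $\mathbb P(g_S\in E)$. Hence $d\mathsf P/d\mathsf Q\le\prod_{i\le j}p_i^{-1}$.

The chain rule for relative entropy and Pinsker's inequality now give
$$\frac12\,\mathbb E\sum_{\ell(t)\le j}|m_t|^2\le\mathrm{KL}(\mathsf P\,\|\,\mathsf Q)\le\sum_{i\le j}\mathbb E\log\frac1{p_i}.$$
Multiply by $2^{-j}$, sum over $j$, and use (4.5) to obtain (4.4).

*Step 5: conclusion.* We have
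$$V_gz-v=\sum_tg_tR_t(z_{t+\cdot}-\zeta_t)+\sum_tm_tR_t\zeta_t-\sum_tg_tR_t(\beta_t-\zeta_t)+\sum_tm_tR_t(\beta_t-\zeta_t).$$
The first sum has squared $L^2$-norm at most $\pi(\text{bad})$. If $(t,k)$ is good, then $\omega_t\le2^{1+d-\ell(t)}$. So the second sum has squared norm at most $\pi(\text{bad})+4M^2\mathcal I$. By (4.3) and (4.4), both sums have expected norm at most $CM^{-1/2}$.

For the last two sums, write $f=\sum_tR_tf_t$ with $\sum_t\|f_t\|^2\le1$, and put $h_t=\langle R_t(\beta_t-\zeta_t),f\rangle$. Condition on $g$ and on all $A_j,B_j$. Then $h_t$ is an average of $L$ independent centered terms, with variance at most $M^82^{-\ell(t)}\|f_t\|^2/L$. Thus $\mathbb E\sum_tg_th_t=0$, and
$$\mathbb E\Big|\sum_tm_th_t\Big|\le(\mathbb E\,\mathcal I)^{1/2}\Big(\mathbb E\sum_{\ell(t)<\infty}2^{\ell(t)}|h_t|^2\Big)^{1/2}\le CM^{-3/2}.$$
This proves the first bound in (4.1). ∎

### 4.2 Proof of Theorem 4.1

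For (a), choose a unit vector $z$ and a function $f$ with $\|f\|_{L^2}\le1$ and $\mu(\operatorname{supp}f)\le\eta$ such that $\langle V_gz,f\rangle=\Gamma_g(\eta)$. Hölder's inequality gives $|\langle v,f\rangle|\le\eta^{1/4}\|v\|_{L^4}$. Burkholder's inequality at each point of $\Omega$, together with (4.1), gives $\mathbb E\|v\|_{L^4}^4\le CM^{18}$. Hence
$$\mathbb E\,\Gamma_g(\eta)\le C(M^{-1/2}+M^{9/2}\eta^{1/4}).$$
Take $M=\min\{\theta^{-1/9},\eta^{-1/20}\}$.

For (b), choose unit vectors $z,u$ with $\langle TV_gz,u\rangle=\|TV_g\|$, and let $f=T^*u$. Martingale differences are orthogonal, so
$$\mathbb E\|Tv\|_2^2\le4\rho^2\,\mathbb E\sum_i\|\beta_i\|^2\le C\rho^2M^9 .$$
Thus $\mathbb E\|TV_g\|\le C(M^{-1/2}+M^{9/2}\rho)$. Take $M=\min\{\theta^{-1/9},\rho^{-1/5}\}$.

In either case, if $M<2$ the claim follows from $\|V_g\|\le1$. ∎

### 4.3 Gaussian masks

Now let $g$ be a Gaussian mask and $\theta\le1$. For $u>0$ let $\check g_t=g_t1\{|\gamma_t|>u\}$. We have $\mathbb Ee^{|g_t|^2/2}\le2$ and $\mathbb Ee^{|\check g_t|^2/2}\le1+2e^{-u^2/2}$. By (2.1), a union bound over $s$ and Jensen's inequality,
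$$\mathbb P(\|V_g\|^2>r)\le n2^Le^{-Lr/2},\qquad \mathbb E\|V_{\check g}\|^2\le2\theta+4e^{-u^2/2}.\tag{4.6}$$
In particular, $\mathbb E\|V_g\|^4\le C$. Applying Theorem 4.1(a) to $(g-\check g)/u$ with $u=(\theta+\eta)^{-1/160}$ yields
$$\mathbb E\,\Gamma_g(\eta)^2\le C(\theta+\eta)^{1/80}.\tag{4.7}$$

Let $\Lambda$ be any random set, possibly dependent on $g$, with $\mathbb E\mu(\Lambda)\le\eta^2$. Then $\mathbb P(\mu(\Lambda)>\eta)\le\eta$, and so
$$\mathbb E\|1_\Lambda V_g\|^2\le C(\theta+\eta)^{1/80}.\tag{4.8}$$

## 5 Nonuniform recovery with a wide mask

The central result of this section holds for every envelope.

**Theorem 5.1.** *For each $\delta\in(0,1)$ there are constants $B_\delta,C_\delta$, depending only on $\delta$, with the following property. If $x$ is a fixed unit vector, $g$ is a Gaussian mask and $L\ge C_\delta\log n$, then $\mathcal A_g$ is $(\delta,B_\delta)$-adapted to $x$ with probability at least $1-e^{-L/C_\delta}$.*

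Below, $\theta\le1$ and $\tau\ge1$. We write $\mathfrak e$ for any quantity bounded by $C\tau^4(\theta^c+e^{-c\tau^2})$. Suprema over $u,u'$ are taken over unit vectors.

### 5.1 Decoupling

We use the following inequality [19, Theorem 1.5]. For fixed $d_1\times d_2$ matrices $Q_a$ and independent random signs $\epsilon_a$,
$$\mathbb P\Big(\Big\|\sum_a\epsilon_aQ_a\Big\|\ge r\Big)\le(d_1+d_2)e^{-r^2/(2\nu)},\qquad \nu=\max\Big\{\Big\|\sum_aQ_aQ_a^*\Big\|,\Big\|\sum_aQ_a^*Q_a\Big\|\Big\}.\tag{5.1}$$

For $\sigma=\pm1$, define $V_g^\sigma$ like $V_g$ with $\chi(s)^\sigma$ in place of $\chi(s)$. Then $\overline{V_gz}=V^{-1}_{\bar g}\bar z$, where the superscript is this sign and not an inverse.

**Lemma 5.2.** *Let $g^1,\dots,g^4$ be independent copies of $g$. Fix unit vectors $x',x''$ and signs $\sigma_1,\sigma_2,\sigma$. Put $\varphi=V^{\sigma_1}_{g^1}x'\cdot V^{\sigma_2}_{g^2}x''$. Let $\lambda=\varphi$ where both factors have modulus at most $\tau$, and $\lambda=0$ elsewhere. Then*
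$$\mathbb E\sup_{u,u'}\big|\mu\big(\lambda\cdot V_{g^3}u\cdot V^\sigma_{g^4}u'\big)\big|\le\mathfrak e .$$

*Proof.* By (4.6), truncating $g^3$ and $g^4$ at level $\tau$ changes the expectation by at most $\mathfrak e$. Write the truncated masks as $\tau f'$ and $\tau f$. The entries of $f'$ and $f$ are symmetric and bounded by one. The supremum becomes $\tau^4\|TV_{f'}\|$, where
$$(Tv)_s=\tau^{-2}\mu\big(v\,\lambda\,f_{s-k}\,\chi(s)^\sigma\big).$$
The map $T$ is independent of $f'$ and has norm at most one. By Theorem 4.1(b) and Jensen's inequality, it suffices to prove
$$\mathbb E\max_t\|TR_t\|\le C(\theta^{1/4}+e^{-\tau^2/4}).\tag{5.2}$$

For an array $\psi=(\psi_k(h))_{k\in K,h\in G}$, put $\|\psi\|^2=L^{-1}\sum_{k,h}|\psi_k(h)|^2$ and define the $n\times L$ matrices
$$P_t(\psi)=L^{-1/2}\big(f_{s-k}\,\psi_k(t+k+\sigma s)\big)_{s,k}.$$
Bounding by the Frobenius norm gives $\|P_t(\psi)\|\le\|\psi\|$. With $\widehat\lambda_k(h)=n^{-1}\sum_\chi\lambda(k,\chi)\chi(h)$ we have $\|TR_t\|=\tau^{-2}\|P_t(\widehat\lambda)\|$. Since $\mathbb E\|\lambda-\varphi\|_{L^2}^2\le Ce^{-\tau^2/2}$, we may replace $\widehat\lambda$ by $\psi=\widehat\varphi$. Explicitly,
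$$\psi_k(h)=\sum_{\sigma_1s+\sigma_2s'=-h}x'_s\,x''_{s'}\,g^1_{s-k}\,g^2_{s'-k}.$$
The summands are independent and centered. Hence $\mathbb E|\psi_k(h)|^4\le Cq(h)^2$, where $q(h)=\sum_{\sigma_1s+\sigma_2s'=-h}|x'_sx''_{s'}|^2$. Note that $\sum_hq(h)=1$.

Put $r(h)=L^{-1}\sum_k|\psi_k(h+k)|^2$. Minkowski's inequality gives
$$\mathbb E\|\psi_k\|_2^4\le C,\qquad \sum_h\mathbb E\,r(h)^2\le C\sum_h\Big(\frac1L\sum_kq(h+k)\Big)^2\le\frac CL .$$
Define $\psi'$ by keeping the entry $\psi_k(h+k)$ if $Lr(h)\le\theta^{-1/2}$ and $\|\psi_k\|_2^2\le\theta^{-1/2}$, and setting it to zero otherwise. The last display implies $\mathbb E\|\psi-\psi'\|^2\le C\theta^{1/2}$.

Now freeze $g^1,g^2$ and write $P_t(\psi')=\sum_af_aQ_a$. The nonzero entries of $Q_a$ lie at positions $(a+k,k)$, so they occupy distinct rows and distinct columns. Both sums in the definition of $\nu$ are therefore diagonal, and $\nu\le\theta^{-1/2}/L$. By the symmetry of the $f_a$, inequality (5.1) and a union bound over $t$ give $\mathbb E\max_t\|P_t(\psi')\|\le C\theta^{1/4}$. This proves (5.2). ∎

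Next define
$$\mathcal D=\max_{s,s'}\Big|\frac1L\sum_kw_{s'-k}^2\big(|g_{s-k}|^2-w_{s-k}^2\big)\Big|.$$
For fixed $s,s'$ the summands are independent, so Bernstein's inequality gives $\mathbb E\mathcal D\le C\sqrt\theta$.

**Lemma 5.3.** *Let $\Lambda=\{|V_gx|>\tau\}$. Let $P_{u,u'}$ be either $|V_gx|^2\,V_gu\,\overline{V_gu'}$ or $(\overline{V_gx})^2\,V_gu\,V_gu'$. Then*
$$\mathbb E\sup_{u,u'}\big|\mu(1_{\Lambda^c}P_{u,u'})-\mu(\mathbb EP_{u,u'})\big|\le\mathfrak e .$$

*Proof.* At each point of $\Omega$, write $P=F_1F_2F_3F_4$. Here the $F_r=F_r(g)$ are real-linear in $g$, and $F_1,F_2$ are the factors containing $x$. Put $\Sigma_{rr'}=\mathbb EF_rF_{r'}$.

Represent $g=\frac12(g^1+\dots+g^4)$ with independent copies $g^r$. Then $2F_r(g^r)=F_r(g)+N_r$. The $N_r$ are centered, jointly Gaussian and independent of $g$. They satisfy $\mathbb E|N_r|^2\le3$ and $\mathbb EN_rN_{r'}=-\Sigma_{rr'}$ for $r\ne r'$. With $P'=\prod_rF_r(g^r)$, Wick's formula gives
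$$P-\mathbb EP=16\,\mathbb E[P'\mid g]+S,\qquad S=\sum_{r<r'}\Sigma_{rr'}\,(F_iF_{i'}-\Sigma_{ii'}),\tag{5.3}$$
where $\{i,i'\}$ is the complement of $\{r,r'\}$. We multiply (5.3) by $1_{\Lambda^c}$ and average over $\Omega$. Since $\mathbb E\mu(\Lambda)\le e^{-\tau^2}$, estimate (4.8) applies to $\Lambda$ with each of the masks $g,g^3,g^4$.

A term of $S$ vanishes unless both pairs contain exactly one conjugated factor. In that case $\Sigma_{rr'}$ is a linear combination of the numbers $w^2_{s'-k}$. The average of $F_iF_{i'}-\Sigma_{ii'}$ over $\chi$ is a linear combination of the numbers $|g_{s-k}|^2-w^2_{s-k}$. Both coefficient vectors are independent of $k$ and have $\ell_1$-norm at most one. Thus $|\mu(S)|\le6\mathcal D$. Also
$$\mu\big(1_\Lambda(|S|+|\mathbb EP|)\big)\le C\big(\|1_\Lambda V_g\|^2+\mu(\Lambda)\big).$$
These bounds are uniform in $u,u'$ and have expectation at most $\mathfrak e$.

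It remains to treat $\mathbb E[\mu(1_{\Lambda^c}P')\mid g]$. Let $\Lambda'=\{\max(|F_1(g^1)|,|F_2(g^2)|)>\tau\}$ and split
$$1_{\Lambda^c}=1_{(\Lambda')^c}-1_{\Lambda\setminus\Lambda'}+1_{\Lambda'\setminus\Lambda}.$$
The first part is covered by Lemma 5.2. For the second,
$$|\mu(1_{\Lambda\setminus\Lambda'}P')|\le\tau^2\|1_\Lambda V_{g^3}\|\,\|1_\Lambda V_{g^4}\|,$$
which has expectation at most $\mathfrak e$ by (4.8).

For the third part, a point outside $\Lambda$ can lie in $\Lambda'$ only if $|N_1|>\tau$ or $|N_2|>\tau$. This has conditional probability at most $2e^{-\tau^2/3}$. At such a point, Hölder's inequality gives
$$\mathbb E\big[1_{\Lambda'}|P'|\,\big|\,g\big]\le C\tau^2e^{-\tau^2/6}(1+|V_gu|)(1+|V_gu'|).$$
The average over $\Omega$ is at most $C\tau^2e^{-\tau^2/6}(1+\|V_g\|)^2$, uniformly in $u,u'$. Its expectation is again at most $\mathfrak e$. ∎

### 5.2 Construction of a dual certificate

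*Proof of Theorem 5.1.* Choose first $\tau$, then $\tau'$, and then $C_\delta$ sufficiently large in terms of $\delta$. By (4.6), (4.7), Lemma 5.3 and Markov's inequality, the following hold together with probability at least $1/2$:

- $\|V_g\|\le2$;
- $\mathcal D$ and both suprema in Lemma 5.3 are at most $\delta^2/32$;
- $4\tau^2\,\Gamma_g(4/\tau'^2)^2\le\delta^2/8$.

Call such a mask *regular*. For a regular mask we use the truncated certificate of [4],
$$\lambda(k,\chi)=2\|x^k\|_2^2-1_{\Lambda^c}|V_gx|^2 .$$
With $H_k=W_kHW_k$, Wick's formula gives
$$\mathbb E\big[|V_gx|^2\,\mathcal AH\big]=\|x^k\|_2^2\operatorname{tr}H_k+(x^k)^*H_kx^k .$$
Expanding $H$ in eigenvectors and using regularity, we obtain
$$\Big|\mu(\lambda\,\mathcal AH)-\frac1L\sum_k\operatorname{tr}(Y_kH)\Big|\le\Big(2\mathcal D+\frac{\delta^2}{32}\Big)\|H\|_*\le\frac\delta2\|H\|_* .$$
Since $|\lambda|\le\tau^2+2$, this is (3.1) with parameters $(\delta/2,\tau^2+2)$.

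Next let $0\neq Z=xz^*+zx^*$. We may assume that $\langle z,x\rangle$ is real and that $\|z\|_2=1$. Then $\|Z\|_*\ge1$. We have
$$(\mathcal AZ)^2=2|V_gx|^2|V_gz|^2+2\operatorname{Re}\big[(\overline{V_gx})^2(V_gz)^2\big].$$
For fixed $z$ its expectation is $(\operatorname{tr}Z_k)^2+\|Z_k\|_F^2$, where $Z_k=W_kZW_k$. The set $\{|V_gz|>\tau'\}$ has measure at most $4/\tau'^2$. Outside this set and $\Lambda$ we have $|\mathcal AZ|\le2\tau\tau'$. Regularity therefore gives
$$\frac1L\sum_k\|Z_k\|_F^2\le\mu\big(1_{\Lambda^c}(\mathcal AZ)^2\big)+\frac{\delta^2}8\le2\tau\tau'\|\mathcal AZ\|_{L^1}+\frac{\delta^2}4 .$$
Taking square roots yields (3.2) with parameters $(\delta/2,2\tau\tau'/\delta)$. Let $B_\delta=\max\{\tau^2+2,\,2\tau\tau'/\delta\}$.

Finally we raise the probability. Put $\eta=\delta/(10B_\delta)$. By Gaussian isoperimetry, with probability at least $1-e^{-\eta^2L}$ there is a regular mask $g'$ with $\|g-g'\|_2\le\eta\sqrt L$. By (2.1), $\|V_g-V_{g'}\|\le\eta$. Hence $\|V_g\|\le3$ and
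$$\|\mathcal A_gH-\mathcal A_{g'}H\|_{L^1}\le5\eta\|H\|_*$$
for all Hermitian $H$. The two inequalities for $g'$ thus pass to $g$ with parameters $(\delta,B_\delta)$. It remains to enlarge $C_\delta$ so that $C_\delta\ge\eta^{-2}$. ∎

### 5.3 Proof of Theorem 2.1

By homogeneity we may assume $\|x\|_2=1$. Apply Theorem 5.1 with $\delta=1/4$ and with $\delta=(2+54B_{1/4})^{-1}$. If $C$ is large, both conclusions hold with probability at least $1-\varepsilon$, and Theorem 3.2 gives (2.4). Since $xx^*$ is feasible in (2.3), a minimizer satisfies $\|\mathcal A(\widehat X-xx^*)\|_{L^1}\le2\|e\|_{L^1}$. ∎

## 6 Nonuniform recovery with a localized probe

Fix $X\succeq0$ and put $H=X-xx^*$. For $S\subset G$, let $x_S$ and $H_S$ be the restrictions to $S$ and $S\times S$, extended by zero. Let $\Pi_S$ be the orthogonal projection onto the vectors that are supported on $S$ and orthogonal to $x_S$. Define
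$$p(S)=\operatorname{tr}(\Pi_SX)=\operatorname{tr}(\Pi_SH)\le\|H_S\|_* .$$
The range of $\Pi_S$ grows with $S$, so $p$ is monotone.

**Lemma 6.1.** *If $0<\|x_{S\cup S'}\|_2\le\nu\|x_{S\cap S'}\|_2$, then*
$$p(S\cup S')\le(1+\nu)^2\big(p(S)+p(S')\big),\qquad \|H_{S\cup S'}\|_*\le2(1+\nu)^2\big(\|H_S\|_*+\|H_{S'}\|_*\big).$$

*Proof.* Restrict everything to $S\cup S'$. Put $J=S\cap S'$ and normalize $\|x_J\|_2=1$. The matrix $P=\mathrm{Id}-xx_J^*$ satisfies $Px=0$ and $\|P\|\le1+\nu$. Its rows indexed by $S$ are supported on $S$, so they are unchanged under right multiplication by $\Pi_S$. The same holds for $S'$. Hence
$$\operatorname{tr}(PXP^*)\le(1+\nu)^2\big(p(S)+p(S')\big).$$
The first claim follows because $\Pi_{S\cup S'}P=\Pi_{S\cup S'}$. For the second, use
$$H=PXP^*+xx_J^*HP^*+Hx_Jx^*$$
together with $\|Hx_J\|_2\le\|H_S\|+\|H_{S'}\|$. ∎

*Proof of Theorem 2.3.* Let $I_i$ be the union of the cells indexed by $i+\{1,2\}^D$, and let $O_i$ be the union of those indexed by $i+\{0,1,2,3\}^D$. For $k\in K_i:=K\cap Q_i$, the window illuminated at position $k$ contains $I_i$ and lies in $O_i$. Moreover, $O_i$ is the union of $3^D$ blocks $I_{i'}$, each of which shares a cell with $I_i$. Below, $C'$ denotes constants depending only on $\kappa$.

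Apply Theorem 5.1 to each scan set $K_i$ and the vector $x_{O_i}/\|x_{O_i}\|_2$, with two parameters $\delta,\delta'$ to be chosen in terms of $\kappa$. If $C_\kappa$ is large, all these conclusions hold with probability at least $1-\varepsilon$.

Suppose $\mathcal AH=0$, and put $\Xi=\max_i\|H_{O_i}\|_*$. The measurements of $H_{O_i}$ at positions in $K_i$ vanish. So (3.1) and the monotonicity of $p$ give $p(I_i)\le C'\delta'\Xi$ for every $i$. By Lemma 6.1,
$$p(O_i)\le C'\delta'\Xi .$$

Write $H_{O_i}=Z+\Pi_{O_i}X\Pi_{O_i}$. Then $Z\in\mathcal T_{x_{O_i}}$ and $\|Z\|_*\le2\Xi$. By (3.2) and (2.2),
$$\|Z_{I_i}\|_F\le9B_\delta\,p(O_i)+2\delta\Xi .$$
Since $\|H_{I_i}\|_*\le\sqrt2\|Z_{I_i}\|_F+p(O_i)$, another use of Lemma 6.1 gives
$$\Xi\le C'(\delta+B_\delta\delta')\,\Xi .$$
Choose first $\delta$ and then $\delta'$ so that this factor is less than one. Then $\Xi=0$.

The vector $x$ is nonzero on every cell. We can therefore join the blocks $O_i$ one at a time with Lemma 6.1, which yields $H=0$. ∎

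## 7 Optimality

A logarithmic lower bound for independent masks appears in [10]. The following version covers shifts of a Gaussian mask.

**Proposition 7.1.** *Let $w\equiv1$, let $x=e_0$ be a coordinate vector, and let $L\le\frac1{10}\log n$ with $n$ sufficiently large. With probability at least $1/2$ there is a matrix $X\succeq0$ of trace one with $X\ne xx^*$ and $\mathcal AX=\mathcal A(xx^*)$.*

*Proof.* We have $\mathcal A(e_se_s^*)(k,\chi)=|g_{s-k}|^2$. It suffices to show that $\xi_0$ lies in the convex hull of the other vectors $\xi_s=(|g_{s-k}|^2)_{k\in K}$.

Choose greedily at least $n/L^2$ positions $s$, including $0$, for which the sets $s-K$ are disjoint. The corresponding $\xi_s$ are independent and have independent standard exponential entries.

Condition on $\xi_0=v$. The law of each other chosen vector is a mixture in which the uniform law on $\prod_k[0,2v_k]$ has weight $q=\prod_k2v_ke^{-2v_k}$. The variable $\log(1/q)$ is nonnegative and has mean less than $2L$. So $q\ge e^{-8L}\ge n^{-4/5}$ with probability at least $3/4$. In that case, with probability $1-o(1)$, at least $n^{1/10}$ vectors come from the uniform component.

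This component is symmetric about $v$. By Wendel's theorem, $2L$ independent points from a continuous centrally symmetric law on $\mathbb R^L$ contain the center in their convex hull with probability $1/2$. Splitting the vectors into groups of $2L$ shows that $v$ lies in their convex hull with probability $1-o(1)$. ∎

The last observation is a discrete analogue of the lattice obstructions of Grohs and Liehr [9].

**Proposition 7.2.** *Let $G=\mathbb Z_n$ with $n$ even, let $K\subset2\mathbb Z_n$, and let $g$ have no zero entries. Then there are linearly independent vectors $x_+,x_-$ with $|V_gx_+|=|V_gx_-|$.*

*Proof.* Put $u_s=\overline{g_{-s}}$ and $u'_s=(-1)^su_s$. For $k=2j$,
$$V_gu(k,\chi)=\chi(j)\sum_r\overline{g_{-j-r}}\,g_{-j+r}\,\chi(r).$$
The substitution $r\mapsto-r$ shows that the sum is real. Replacing $\chi(s)$ by $(-1)^s\chi(s)$ shows that $V_gu'(k,\chi)$ is also a real multiple of $\chi(j)$. Hence $x_\pm=u\pm iu'$ have the required property. ∎

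## References

1. R. Adamczak, R. Latała, R. Meller, Hanson–Wright inequality in Banach spaces, *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020).
2. I. Bojarovska, A. Flinth, Phase retrieval from Gabor measurements, *J. Fourier Anal. Appl.* 22 (2016).
3. J.-F. Cai, Z. Jin, T. Wu, R. Xia, Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns, arXiv:2609.30825.
4. E. Candès, X. Li, Solving quadratic equations via PhaseLift when there are about as many equations as unknowns, *Found. Comput. Math.* 14 (2014).
5. E. Candès, X. Li, M. Soltanolkotabi, Phase retrieval from coded diffraction patterns, *Appl. Comput. Harmon. Anal.* 39 (2015).
6. E. Candès, T. Strohmer, V. Voroninski, PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming, *Comm. Pure Appl. Math.* 66 (2013).
7. L. Demanet, P. Hand, Stable optimizationless recovery from phaseless linear measurements, *J. Fourier Anal. Appl.* 20 (2014).
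8. A. Fannjiang, T. Strohmer, The numerics of phase retrieval, *Acta Numer.* 29 (2020).
9. P. Grohs, L. Liehr, On foundational discretization barriers in STFT phase retrieval, *J. Fourier Anal. Appl.* 28 (2022).
10. D. Gross, F. Krahmer, R. Kueng, Improved recovery guarantees for phase retrieval from coded diffraction patterns, *Appl. Comput. Harmon. Anal.* 42 (2017).
11. G. Huang, S. Li, PhaseLift for coded diffraction patterns: optimal sampling rate, arXiv:2608.02450.
12. M. Hügel, H. Rauhut, T. Strohmer, Remote sensing via $\ell_1$-minimization, arXiv:1205.1366.
13. M. Iwen, A. Viswanathan, Y. Wang, Fast phase retrieval from local correlation measurements, *SIAM J. Imaging Sci.* 9 (2016).
14. K. Jaganathan, Y. Eldar, B. Hassibi, STFT phase retrieval: uniqueness guarantees and recovery algorithms, *IEEE J. Sel. Top. Signal Process.* 10 (2016).
15. F. Krahmer, S. Mendelson, H. Rauhut, Suprema of chaos processes and the restricted isometry property, *Comm. Pure Appl. Math.* 67 (2014).
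16. R. Latała, Estimates of moments and tails of Gaussian chaoses, *Ann. Probab.* 34 (2006).
17. G. Pfander, P. Salanevich, Robust phase retrieval algorithm for time-frequency structured measurements, *SIAM J. Imaging Sci.* 12 (2019).
18. D. Russo, J. Zou, Controlling bias in adaptive data analysis using information theory, *Proc. AISTATS* (2016).
19. J. Tropp, User-friendly tail bounds for sums of random matrices, *Found. Comput. Math.* 12 (2012).
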